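\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Determining form for KdV: a short proof]{Determining form and data assimilation for the weakly damped and driven Korteweg-de Vries equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jolly, Sadigov and Titi on the determining form, continuous data assimilation and determining modes for the weakly damped and driven Korteweg-de Vries equation. We measure the difference of two solutions in $H^{-1/2}$. In this norm the nonlinearity contributes only a Hankel form, which the Cauchy-Schwarz inequality controls, so the difference needs no modified energy. The a priori bounds follow from two conservation laws, without a regularized equation. The argument also requires fewer Fourier modes.
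\end{abstract}
\maketitle

\section{Introduction}

The Korteweg-de Vries equation (KdV) $u_t+uu_x+u_{xxx}=0$ describes long, shallow waves that travel in one direction. With linear friction $\gamma>0$ and a steady force $f$ it becomes
\begin{equation}\label{kdv}
u_t+uu_x+u_{xxx}+\gamma u=f,\qquad u(t,x+L)=u(t,x).
\end{equation}
Ghidaglia \cite{Gh1,Gh2} proved that \eqref{kdv} has a global attractor $\A$ in $H^2$. We fix $R>0$ such that
\begin{equation}\label{R}
|u|_{H^2}\le R\qquad\text{for all }u\in\A .
\end{equation}

The damping in \eqref{kdv} is the same at every wave number, so there is no spectral gap from which to build an inertial manifold. A substitute is a \emph{determining form}: an ordinary differential equation, in a space of low-mode trajectories, whose steady states correspond to the trajectories in $\A$. This kind of determining form was introduced for the 2D Navier-Stokes equations in \cite{FJKT}. It rests on the determining modes of \cite{FP} and on the feedback control used for data assimilation in \cite{AOT}. Jolly, Sadigov and Titi constructed one for the damped nonlinear Schr\"odinger equation \cite{NLS} and then for \eqref{kdv} \cite{JST}. In \cite{JST} they also proved that the feedback recovers a solution from its low modes, and they bounded the number of determining modes. Without damping, no finite set of modes is determining \cite{TV}.

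The proof in \cite{JST} has two long parts. Bounded solutions of the controlled equation are obtained from a fourth-order regularization and seven successive bounds in $L^2$, $H^1$ and $H^2$. The difference $\delta$ of two solutions, with average $\xi$, is then estimated through the functional $\int(\delta_x^2-\xi\delta^2)$. This calls for a bound on the time derivative of $\xi$, a reverse Poincar\'e inequality and, for data assimilation, a case analysis on the sign of the functional. The closest later work is that of Glatt-Holtz, Martinez and Richards \cite{GMR}. They treat random forces and streamline the deterministic synchronization estimate, again by means of a modified Hamiltonian that depends on the reference solution.

Our proof needs no such functional. The weight $1/|k|$ of the $H^{-1/2}$ norm cancels the derivative in $(\xi\delta)_x$. The interactions between wave numbers of equal sign then drop out, and the nonlinear term reduces to
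\[
\operatorname{Im}\sum_{k,l>0}\xi_{k+l}\,\overline{\delta_k}\;\overline{\delta_l}.
\]
A high mode of $\delta$ meets only still higher modes of $\xi$, and these are small. Thus the feedback absorbs the low modes of $\xi$, and the damping absorbs the rest. This one estimate (Lemma \ref{key}) gives uniqueness, the Lipschitz property, data assimilation and determining modes. For the a priori bounds we use an interpolation inequality weighted by the two damping rates. It gives the $H^2$ bound directly from an $L^2$ bound, with no $H^1$ energy.

Several ingredients are borrowed. The cancellation above is the smoothing property of a commutator with the Hilbert transform, which is classical \cite{Ca}. The space $H^{-1/2}$ is the symplectic phase space of KdV (see \cite{CKSTT}), and Ifrim and Tataru \cite{IT} estimate the linearized Benjamin-Ono equation in it. We have not seen this cancellation applied to the present problem. Bounding damped solutions by the conservation laws of KdV goes back to \cite{Gh1}. Improving the $L^2$ bound through the smallness of the high modes is an idea of \cite{JST}, and Section \ref{sDF} follows \cite{FJKT,JST,FJLT}. No result of \cite{JST} is used.

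\section{Preliminaries}

The unknowns and the data are real, $L$-periodic in $x$ and of mean zero, and $H^\sigma$ denotes the Sobolev space of such functions. We assume $f\in H^2$. Put $\kappa=2\pi/L$ and write $u=\sum u_ke^{ikx}$, where wave numbers range over $\kappa\mathbb{Z}$, $u_0=0$ and $u_{-k}=\overline{u_k}$. We set
\[
\|u\|_\sigma^2=2L\sum_{k>0}k^{2\sigma}|u_k|^2,\qquad |u|=\|u\|_0,\qquad |u|_{H^2}=\|u\|_2=|u_{xx}|.
\]
Thus $|\cdot|$ is the $L^2$ norm, with inner product $(\cdot,\cdot)$; the supremum norm is $|\cdot|_\infty$. Let $P=P_m$ be the projection onto the space $H_m$ of functions with wave numbers $|k|\le\kappa m$. Let $Q=1-P$, and let
\[
N=\kappa(m+1)
\]
be the first wave number that is not observed. We use Agmon's inequality $|u|_\infty^2\le|u||u_x|$, interpolation between the norms $\|\cdot\|_\sigma$ (with constant one), and
\begin{equation}\label{PQ}
\|Pu\|_\sigma\le N^\sigma|u|,\qquad \|Qu\|_\sigma\le N^{\sigma-2}|u_{xx}|,\qquad 0\le\sigma\le2 .
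\end{equation}

We quote three classical facts.
\begin{enumerate}
\item[(F1)] Equation \eqref{kdv} has a global attractor $\A$ in $H^2$ \cite{Gh1,Gh2}. As for any global attractor \cite{Te}, the trajectories in $\A$ are exactly the solutions that are defined and bounded in $H^2$ on all of $\R$.
\item[(F2)] Smooth solutions of the undamped, unforced KdV conserve
\[
E(w)=\int\Big(w_{xx}^2-\frac53ww_x^2+\frac5{36}w^4\Big);
\]
see \cite{MGK}. That is, $dE(w)[ww_x+w_{xxx}]=0$ for smooth $w$, where
\begin{equation}\label{dE}
dE(w)[F]=\int\Big(2w_{xx}F_{xx}-\frac53w_x^2F-\frac{10}3ww_xF_x+\frac59w^3F\Big).
\end{equation}
\item[(F3)] (Friedrichs \cite{Fr}.) Let $g^\epsilon$ denote the convolution of $g$ with a standard mollifier of width $\epsilon$. If $a$ is Lipschitz and $g\in L^2$, then $|ag^\epsilon_x-(ag_x)^\epsilon|$ is at most $c|a_x|_\infty|g|$ and tends to zero with $\epsilon$.
\end{enumerate}

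\section{The statement of the main result}

Let $X=C_b(\R;H_m)$ and $Y=C_b(\R;H^2)$, both with the norm $\sup_s|\cdot|_{H^2}$. Put $\rho=4R$ and $\B=\{v\in X:|v|_X<\rho\}$. Given $\mu\ge0$ and a continuous $H_m$-valued function $v$, the controlled equation is
\begin{equation}\label{nudge}
w_s+ww_x+w_{xxx}=F,\qquad F:=f-\gamma w-\mu(Pw-v).
\end{equation}
A \emph{solution} on an interval $J$ is a function $w\in L^\infty_{loc}(J;H^2)$ that satisfies \eqref{nudge} in the sense of distributions. It is \emph{bounded} if it lies in $L^\infty(J;H^2)$. For any solution, $w_s\in L^\infty_{loc}(J;H^{-1})$ and the equation holds in $H^{-1}$. Hence $w$ is continuous in $H^1$ and weakly continuous in $H^2$.

Our conditions involve the numbers
\begin{equation}\label{G}
G=\max\{1,\kappa^{-2}\}\max\Big\{\rho,\frac{|f|_{H^2}}\gamma\Big\},\qquad r=1+G,\qquad\theta=1+\frac\mu\gamma .
\end{equation}
They are
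\begin{align}
N&\ge\max\big\{\theta^{7/6}r^2,\ 4\theta r^{14/3}\gamma^{-2}\big\},\label{cm}\\
\mu&\ge\tfrac34\theta^{3/8}r^2 .\label{cmu}
\end{align}
Both hold if first $\mu$ and then $m$ is taken large. For strong damping they can be replaced by
\begin{equation}\label{cg}
\gamma\ge\tfrac65\theta^{9/4}r^2 .
\end{equation}

\begin{main}
Let $u^*$ be a steady state of \eqref{kdv}.
\begin{enumerate}
\item Suppose that \eqref{cm} and \eqref{cmu} hold, or that \eqref{cg} holds.
\begin{enumerate}
\item For each $v\in\B$, equation \eqref{nudge} has exactly one solution $W(v)\in Y$.
\item The map $PW:\B\to X$ is Lipschitz.
\item A function $u\in Y$ with $Pu\in\B$ satisfies $W(Pu)=u$ if and only if it is a trajectory in $\A$.
\item The determining form
\begin{equation}\label{form}
\frac{dv}{d\tau}=-|v-PW(v)|_X^2\,(v-Pu^*)
\end{equation}
has a Lipschitz vector field on $\B$. The ball $\{|v-Pu^*|_X<3R\}$ is forward invariant, and solutions starting in it are unique and exist for all $\tau\ge0$. This ball contains $Pu$ for every trajectory $u$ in $\A$, and these are all the steady states of \eqref{form} in $\B$.
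\end{enumerate}
\item Suppose that \eqref{cm} holds and $\mu\ge G/2$. Let $u$ solve \eqref{kdv} with $|u(s)|_{H^2}<\rho$ for $s\ge s_0$, and take $v=Pu$. For any initial value with $|w(s_0)|_{H^2}<\rho$, equation \eqref{nudge} has a unique solution on $[s_0,\infty)$, and
\[
|w(s)-u(s)|=O(e^{-3\gamma s/10})\qquad\text{as }s\to\infty .
\]
\item If $N\ge R^2/(25\gamma^2)$, then two trajectories in $\A$ with the same projection $Pu(\cdot)$ coincide. The number of determining modes is $O\big(\gamma^{-20/3}|f|_{H^2}^{14/3}\big)$ as $\gamma\to0$ and $|f|_{H^2}\to\infty$.
\end{enumerate}
\end{main}

This is the main theorem of \cite{JST} with simpler conditions on $\mu$ and $m$. Appendix \ref{aB} checks that the explicit conditions imposed there imply ours. For large $\mu$, part (1) needs $m$ of order $\mu^{7/6}$ in place of $\mu^{119/48}$. The exponent in part (2) is $3\gamma/10$ in place of $\gamma/4$, and part (3) has $\gamma^{-20/3}$ in place of $\gamma^{-26/3}$. A steady state $u^*$ always exists, by Appendix \ref{aA}.

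\section{A priori estimates}

\subsection{The energy equation}

\begin{lemma}\label{energy}
For every solution $w$ of \eqref{nudge}, the function $E(w(s))$ is locally Lipschitz, with derivative $dE(w)[F]$. Moreover, $w$ is continuous in $H^2$.
\end{lemma}

\begin{proof}
Mollify \eqref{nudge} in $x$ and put $e=w^\epsilon w^\epsilon_x-(ww_x)^\epsilon$. By (F2),
\begin{equation}\label{moll}
\frac d{ds}E(w^\epsilon)=dE(w^\epsilon)[F^\epsilon+e].
\end{equation}
We have
\[
e_{xx}=3\big[w_x^\epsilon w_{xx}^\epsilon-(w_xw_{xx})^\epsilon\big]+(w^\epsilon-w)w^\epsilon_{xxx}+\big[ww^\epsilon_{xxx}-(ww_{xxx})^\epsilon\big].
\]
At each time, all three terms are bounded in $L^2$ by $c|w_{xx}|^2$ and tend to zero. For the first, $w_x$ is continuous and $w_{xx}\in L^2$. For the second, $|w^\epsilon-w|_\infty\le c\epsilon|w_x|_\infty$, while $\epsilon|w^\epsilon_{xxx}|$ is at most $c|w_{xx}|$ and tends to zero. The third is covered by (F3). Integrate \eqref{moll} in time and use dominated convergence to obtain the first claim.

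The last two terms of $E$ are continuous on $H^1$, so $|w_{xx}(s)|$ is continuous. Together with weak continuity, this gives the second claim.
\end{proof}

\subsection{$L^2$ and $H^2$ bounds}
In the next theorem $G$ may be any nonnegative number, and $r=1+G$. The value in \eqref{G} satisfies its hypotheses whenever $v(s)$ and $w(s_0)$ have $H^2$ norm at most $\rho$.

\begin{theorem}\label{bounds}
Let $w$ be a bounded solution of \eqref{nudge} on $J$, where either $J=\R$ or $J$ has a first point $s_0$. Suppose that the norms $\|\cdot\|_0,\|\cdot\|_1,\|\cdot\|_2$ of $f/\gamma$, of every $v(s)$ and, in the second case, of $w(s_0)$ are at most $G$. Then on $J$
\begin{equation}\label{crude}
|w|\le\theta^{1/2}r,\qquad |w_{xx}|\le10\,\theta^{17/6}r^{7/3}.
\end{equation}
If also $N\ge\theta^{7/6}r^2$, then
\begin{equation}\label{fine}
|w|\le r,\qquad |w_{xx}|\le K:=10\,\theta^{1/2}r^{7/3}.
\end{equation}
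\end{theorem}

\begin{proof}
Write $p=Pw$, $q=Qw$, $y=\sup_J|q|$ and $\lambda=\gamma+\mu=\theta\gamma$. Note that
\[
F=\gamma(f/\gamma-w)+\mu(v-p).
\]

\emph{Step 1: the $L^2$ bound.} We have
\[
\frac d{ds}|w|^2=2(F,w)\le\gamma(G^2-|w|^2)+\mu(G^2-|p|^2)=\lambda(G^2-|w|^2)+\mu|q|^2 .
\]
Gronwall's inequality, from $s_0$ or from $-\infty$, gives $|w|^2\le G^2+(\mu/\lambda)y^2$. Since $y\le\sup_J|w|$, it follows that $|w|^2\le\theta G^2$. These two bounds imply
\begin{equation}\label{L2}
|p|^2+\theta|q|^2\le\min\{G^2+\theta y^2,\ \theta^2G^2\}.
\end{equation}
Define
\[
M=\max\Big\{r,\ \sup_J\big(|p|^2+\theta|q|^2\big)^{1/2}\Big\}.
\]
Then $1\le M\le\theta r$, and both $G$ and $|w|$ are at most $M$.

\emph{Step 2: $E$ decreases when the dissipation is large.} Define $z(s)\ge0$ by
\[
|p_{xx}|^2+\theta^{-1}|q_{xx}|^2=M^{14/3}z^2 ,
\]
so that $\gamma|w_{xx}|^2+\mu|p_{xx}|^2=\lambda M^{14/3}z^2$. By the Cauchy-Schwarz inequality, the first term of \eqref{dE} satisfies
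\[
2(w_{xx},F_{xx})\le2G\big(\gamma|w_{xx}|+\mu|p_{xx}|\big)-2\lambda M^{14/3}z^2\le2\lambda M^{14/3}(z-z^2).
\]
The weights $\theta$ and $\theta^{-1}$ in the definitions of $M$ and $z$ cancel on interpolation:
\[
|w_x|^2\le|p||p_{xx}|+|q||q_{xx}|\le M^{10/3}z,\qquad\text{and so}\qquad |w|_\infty\le M^{4/3}z^{1/4}.
\]
Suppose that $z\ge8$. Then
\[
|F|\le2\lambda M,\qquad |F_x|\le\lambda(G+|w_x|)\le1.4\,\lambda M^{5/3}z^{1/2},\qquad |F|_\infty\le1.7\,\lambda M^{4/3}z^{1/4}.
\]
The other three terms of \eqref{dE} add up to at most
\[
\tfrac53|F|_\infty|w_x|^2+\tfrac{10}3|w|_\infty|w_x||F_x|+\tfrac59|w|_\infty^2|w||F| .
\]
Hence Lemma \ref{energy} gives, at almost every time at which $z\ge8$,
\begin{equation}\label{decrease}
\frac d{ds}E(w)\le\lambda M^{14/3}\Big(-2z^2+2z+\frac{15}2z^{5/4}+\frac{10}9z^{1/2}\Big)\le-\lambda .
\end{equation}
Here we used that the three positive terms in the bracket add up to less than $1.9z^2$ for $z\ge8$.

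\emph{Step 3: the $H^2$ bound.} Let $\beta=M^{-7/3}|w_{xx}|$, so that $\beta\le\theta^{1/2}z$. Since $\int ww_x^2=-\frac12\int w^2w_{xx}$ and $|w^2|\le|w|^{7/4}|w_{xx}|^{1/4}\le M^{7/3}\beta^{1/4}$, we have
\[
\beta^2-\tfrac56\beta^{5/4}\le M^{-14/3}E(w)\le\beta^2+\tfrac56\beta^{5/4}+\tfrac5{36}\beta^{1/2}.
\]
With $E_*=80\,\theta M^{14/3}$, this gives
\begin{equation}\label{levels}
\beta\le8\theta^{1/2}\ \Longrightarrow\ E(w)\le E_*\ \Longrightarrow\ \beta\le10\,\theta^{1/2}.
\end{equation}
In particular, $z\ge8$ and \eqref{decrease} applies wherever $E(w)>E_*$. If $E(w)>E_*$ at some time, then $E(w)$ therefore grows at least linearly as time runs backward. For $J=\R$ this contradicts boundedness. Otherwise it contradicts \eqref{levels} at $s_0$, where $\beta\le1$. So $E(w)\le E_*$ on $J$, and
\begin{equation}\label{H2}
|w_{xx}|\le10\,\theta^{1/2}M^{7/3}.
\end{equation}
As $M\le\theta r$, this completes the proof of \eqref{crude}.

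\emph{Step 4: $M=r$ when $N\ge\theta^{7/6}r^2$.} Suppose that $M>r$. Then \eqref{L2}, \eqref{PQ} and \eqref{H2} give
\[
M\le\theta G,\qquad M^2\le G^2+\theta y^2\le G^2+100\,\theta^2M^{14/3}N^{-4}.
\]
Divide the second inequality by $M^2$ and use the first:
\[
1\le\frac Gr+\frac{100\,\theta^{14/3}G^{8/3}}{N^4}\le\frac Gr+\frac{100\,G^{8/3}}{r^8}<\frac Gr+\frac1r=1 .
\]
The strict inequality holds because the maximum of $G^{8/3}(1+G)^{-7}$, attained at $G=8/13$, is less than $1/100$. This contradiction shows that $M=r$, and \eqref{fine} follows.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{exist}
Let $|v(s)|_{H^2}\le\rho$ for all $s$. If $v$ is defined on $[s_0,\infty)$, then \eqref{nudge} has a bounded solution there for every initial value with $|w(s_0)|_{H^2}\le\rho$. If $v$ is defined on $\R$, then \eqref{nudge} has a solution in $Y$.
\end{lemma}

\begin{proof}
The Galerkin approximations of \eqref{nudge} in $H_n$, $n>m$, satisfy
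\[
\frac d{ds}|w_{xx}|^2\le5|w_x|_\infty|w_{xx}|^2+2(\gamma+\mu)G|w_{xx}| .
\]
So they are bounded in $H^2$, and their time derivatives in $H^{-1}$, uniformly in $n$, for a time that depends on the initial value only through its $H^2$ norm. By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly in $H^1$, and the limit is a local solution. The bound \eqref{crude} lets us repeat this with a fixed time step, which proves the first claim.

For the second, take solutions on $[-j,\infty)$ that vanish at $s=-j$. They all obey \eqref{crude}. By the same compactness, a subsequence converges on compact intervals to a bounded solution on $\R$. It lies in $Y$ by Lemma \ref{energy}.
\end{proof}

\section{Uniqueness of the solution}

Consider the convex set
\[
\Sigma=\big\{a+b:\ a\in H_m,\ \ \|a\|_{3/2}\le8\mu,\ \ \|b\|_{3/2}\le5\gamma\big\}.
\]

\begin{lemma}\label{key}
Let $w$ and $\tilde w$ solve \eqref{nudge} on $J$ with data $v$ and $\tilde v$. Put $\delta=w-\tilde w$, $\eta=v-\tilde v$ and $\xi=(w+\tilde w)/2$. If $\xi(s)\in\Sigma$ for all $s\in J$, then for $s_1\le s$ in $J$
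\begin{equation}\label{contract}
\|\delta(s)\|_{-1/2}\le e^{-3\gamma(s-s_1)/8}\|\delta(s_1)\|_{-1/2}+\frac{8\mu}{3\gamma}\sup_J\|\eta\|_{-1/2}.
\end{equation}
With no assumption on $\xi$, a solution is determined for later times by $v$ and its initial value.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|=\|\cdot\|_{-1/2}$. The difference satisfies
\[
\delta_s+(\xi\delta)_x+\delta_{xxx}+\gamma\delta+\mu P\delta=\mu\eta .
\]
Since $\delta$ and $\delta_s$ are locally bounded in $H^2$ and $H^{-1}$ respectively, we may take the $H^{-1/2}$ inner product with $\delta$. That is, we multiply the $k$th Fourier coefficient by $2L\overline{\delta_k}/k$, sum over $k>0$ and take real parts. The dispersive term drops out, and
\begin{equation}\label{weak}
\frac12\frac d{ds}\|\delta\|^2+\gamma\|\delta\|^2+\mu\|P\delta\|^2\le\mu\|\eta\|\|\delta\|+B(\xi,\delta),
\end{equation}
where
\[
B(\xi,\delta)=2L\operatorname{Im}\sum_{k>0}\sum_{l\ne0}\xi_{k-l}\,\delta_l\,\overline{\delta_k}.
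\]
The sum converges absolutely. Its terms with $l>0$ add up to a real number, because $\xi_{l-k}=\overline{\xi_{k-l}}$. Therefore
\begin{equation}\label{hankel}
B(\xi,\delta)=2L\operatorname{Im}\sum_{k,l>0}\xi_{k+l}\,\overline{\delta_k}\;\overline{\delta_l}.
\end{equation}
The sum of $kl$ over the positive wave numbers with $k+l=n$ is at most $n^3/(6\kappa)$. So the Cauchy-Schwarz inequality yields
\begin{equation}\label{HS}
|B(\xi,\delta)|\le\Big(\sum_{k,l>0}kl\,|\xi_{k+l}|^2\Big)^{1/2}\|\delta\|^2\le\frac{\|\xi\|_{3/2}}{\sqrt{24\pi}}\|\delta\|^2\le\frac18\|\xi\|_{3/2}\|\delta\|^2 .
\end{equation}
With \eqref{weak} and Gronwall's inequality, this proves the last statement of the lemma.

Now let $\xi=a+b$ as in the definition of $\Sigma$. If $a_{k+l}\ne0$, then both $k$ and $l$ are below $\kappa m$. Hence $B(a,\delta)=B(a,P\delta)$ by \eqref{hankel}, and \eqref{HS} gives
\[
|B(\xi,\delta)|\le|B(a,P\delta)|+|B(b,\delta)|\le\mu\|P\delta\|^2+\tfrac58\gamma\|\delta\|^2 .
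\]
Thus $\frac12\frac d{ds}\|\delta\|^2+\frac38\gamma\|\delta\|^2\le\mu\|\eta\|\|\delta\|$, which implies \eqref{contract}.
\end{proof}

\begin{proof}[Proof of part (1a)]
Lemma \ref{exist} provides a solution in $Y$. We claim that every solution $w\in Y$ with $v\in\B$ takes its values in $\Sigma$. Under \eqref{cm} and \eqref{cmu}, the bounds \eqref{fine} give
\begin{gather}
\|Pw\|_{3/2}\le|w|^{1/4}|w_{xx}|^{3/4}\le6\theta^{3/8}r^2\le8\mu,\notag\\
\|Qw\|_{3/2}\le KN^{-1/2}\le5\gamma .\label{tail}
\end{gather}
Under \eqref{cg}, the bounds \eqref{crude} give $\|w\|_{3/2}\le6\theta^{9/4}r^2\le5\gamma$, and we take $a=0$. This proves the claim.

Since $\Sigma$ is convex, Lemma \ref{key} applies to any two solutions in $Y$ with data in $\B$. Letting $s_1\to-\infty$, we get
\begin{equation}\label{lip}
\sup_\R\|w-\tilde w\|_{-1/2}\le\frac{8\mu}{3\gamma}\sup_\R\|v-\tilde v\|_{-1/2}.
\end{equation}
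The case $v=\tilde v$ is uniqueness.
\end{proof}

\section{Lipschitz property of $W(v)$}

\begin{proof}[Proof of parts (1b) and (1c)]
On $H_m$ we have
\[
\kappa^{5/2}\|\cdot\|_{-1/2}\le\|\cdot\|_2\le(\kappa m)^{5/2}\|\cdot\|_{-1/2}.
\]
So \eqref{lip} gives
\[
|PW(v)-PW(\tilde v)|_X\le\frac{8\mu}{3\gamma}m^{5/2}|v-\tilde v|_X .
\]

A function $u\in Y$ solves \eqref{nudge} with $v=Pu$ exactly when it solves \eqref{kdv}, because the feedback term vanishes. By (1a), the first property means that $u=W(Pu)$. By (F1), the second means that $u$ is a trajectory in $\A$.
\end{proof}

\begin{remark}
The Lipschitz constant computed in \cite[Section 6]{JST} grows like $m^2$ rather than $m^{5/2}$. Its size is not part of the main theorem and plays no role below.
\end{remark}

\section{The determining form}\label{sDF}

\begin{proof}[Proof of part (1d)]
The map $PW$ is bounded and Lipschitz on $\B$, and hence so is the vector field of \eqref{form}. This gives local existence and uniqueness. Since $u^*\in\A$, the ball $\{|v-Pu^*|_X<3R\}$ lies in $\B$. It contains $Pu$ for each trajectory $u$ in $\A$, as $|Pu-Pu^*|_X\le2R$.

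For $v_0$ in this ball and $t\in[0,1]$, let $v_t=Pu^*+(1-t)(v_0-Pu^*)$. Then $v_{t(\tau)}$ solves \eqref{form} provided that
\[
\frac{dt}{d\tau}=(1-t)\,|v_t-PW(v_t)|_X^2,\qquad t(0)=0 .
\]
The right side is Lipschitz and nonnegative on $[0,1]$, and it vanishes at $t=1$. So $t(\tau)$ exists for all $\tau\ge0$, stays in $[0,1]$, and converges monotonically to a zero of the right side. Thus the solution of \eqref{form} is global, remains in the ball, and tends to a steady state.

Finally, $v\in\B$ is a steady state if and only if $v=Pu^*$ or $v=PW(v)$. In the second case $u=W(v)$ satisfies $u=W(Pu)$. By (1c), the steady states are therefore exactly the projections of the trajectories in $\A$.
\end{proof}

\section{Continuous data assimilation}

\begin{proof}[Proof of part (2)]
The solution $w$ exists by Lemma \ref{exist}, is unique by Lemma \ref{key}, and satisfies \eqref{fine}. The reference solution $u$ solves \eqref{nudge} with the same $v=Pu$, and $|u_{xx}|\le K$. Put $\delta=w-u$ and $\xi=u+\delta/2$. Then $\|Q\xi\|_{3/2}\le5\gamma$, as in \eqref{tail}. We show that $\|P\xi\|_{3/2}\le8\mu$ for large $s$.

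Both $|u_x|_\infty$ and $\|u\|_{3/2}$ are at most $(|u_x||u_{xx}|)^{1/2}\le G\le2\mu$. Take the $L^2$ inner product of
\[
\delta_s+(u\delta)_x+\delta\delta_x+\delta_{xxx}+\gamma\delta+\mu P\delta=0
\]
with $\delta$. This gives
\[
\frac12\frac d{ds}|\delta|^2+\gamma|\delta|^2=-\frac12\int u_x\delta^2-\mu|P\delta|^2\le\mu|Q\delta|^2\le\frac{2\mu K}{N^2}|\delta| .
\]
Hence $\limsup_{s\to\infty}|\delta|\le2\mu K/(\gamma N^2)$. By \eqref{PQ} and \eqref{tail},
\[
\limsup_{s\to\infty}\|P\xi\|_{3/2}\le2\mu+\frac{\mu K}{\gamma N^{1/2}}\le7\mu .
\]
So $\xi(s)\in\Sigma$ for all large $s$, and Lemma \ref{key} gives $\|\delta\|_{-1/2}=O(e^{-3\gamma s/8})$. To conclude, we interpolate:
\[
|\delta|\le\|\delta\|_{-1/2}^{4/5}\,\|\delta\|_2^{1/5}\le(2K)^{1/5}\|\delta\|_{-1/2}^{4/5}=O(e^{-3\gamma s/10}).\qedhere
\]
\end{proof}

\section{Determining modes}

\begin{proof}[Proof of part (3)]
Let $u$ and $\tilde u$ be trajectories in $\A$ with $Pu=P\tilde u=:v$. Both solve \eqref{nudge} with this $v$, for every $\mu$. Their average satisfies $\|Q\xi\|_{3/2}\le RN^{-1/2}\le5\gamma$. Choose $\mu$ so large that $\|P\xi\|_{3/2}\le8\mu$ on $\R$. Then \eqref{contract}, with $s_1\to-\infty$, gives $u=\tilde u$.

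To count the modes, apply \eqref{crude} with $\mu=0$, $v=0$ and $J=\R$. It shows that \eqref{R} holds with
\[
R=10\Big(1+\max\{1,\kappa^{-2}\}\frac{|f|_{H^2}}\gamma\Big)^{7/3}.
\]
For this value, $R^2/(25\gamma^2)=O\big(\gamma^{-20/3}|f|_{H^2}^{14/3}\big)$.
\end{proof}

\appendix

\section{Steady state solution}\label{aA}

The map $T(u)=(\partial_x^3+\gamma)^{-1}(f-uu_x)$ is continuous and compact on $H^1$, with values in $H^3$. By Schaefer's theorem \cite{Sch}, it has a fixed point if the solutions of $u=\sigma T(u)$, $0\le\sigma\le1$, form a bounded set. Such a solution satisfies $u_{xxx}+\gamma u=\sigma(f-uu_x)$. Inner products with $u$ and with $u_{xxx}$ give
\[
|u|\le|f|/\gamma,\qquad |u_{xxx}|\le|f|+|u|_\infty|u_x|\le|f|+|u|^{3/2}|u_{xxx}|^{1/2}.
\]
This is the required bound, and a fixed point of $T$ is a steady state of \eqref{kdv}.

\section{Comparison of hypotheses}\label{aB}

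This appendix is not needed for the proof. It checks that the conditions of \cite{JST} (arXiv version) imply ours, using only the formulas that define the constants $\cR_0,\cR_1,\cR_2,\cR'$ and $C_3$ in Sections 4 and 5 there. We adopt the conventions behind those formulas. The auxiliary exponent is $\alpha=1$, as chosen there. The radius $R$ is the explicit one of \cite[Remark 1]{JST}, which is at least $|f|_{H^2}/\gamma$. Finally $L\le2\pi$, which is the range of validity of the inequality $|v|\le|v|_{H^2}$ used to derive them; longer periods are covered in our theorem by the factor $\kappa^{-2}$ in \eqref{G}. Under these conventions $G=\rho$ and $N\ge m$.

Dropping nonnegative terms from the definitions, we find
\begin{gather*}
\cR_0\ge r,\qquad \cR_1^2\ge2(1+\theta^{1/3})\cR_0^{10/3},\qquad
\cR_2\ge\frac{\sqrt5}{6\gamma}\Big(3\gamma+\frac92\mu\Big)\cR_0^{3/2}\cR_1^{1/2},\\
\cR'\ge\cR_2+(\gamma+\mu)\cR_0,\qquad C_3=(\cR_1\cR_2)^{1/2}.
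\end{gather*}
With $t=\theta^{-1/3}\le1$ we have $(\theta-\frac13)(1+\theta^{1/3})^{3/4}\ge\theta^{5/4}(1-\frac t3)(1+\frac t2)\ge\theta^{5/4}$. It follows that
\begin{equation}\label{lower}
C_3\ge\tfrac53\theta^{5/8}r^2,\qquad (\cR'/\gamma)^2\ge\theta^2\max\big\{r^2,\ \tfrac52r^{14/3}\gamma^{-2}\big\}.
\end{equation}

\emph{Part (1).} The conditions of \cite{JST} imply $2\mu\ge C_3$ and $N^2\ge2C_3\cR'^4\gamma^{-5}$. The first gives \eqref{cmu}. If \eqref{cg} fails, then $2C_3/\gamma\ge\frac{25}9\theta^{-13/8}$, and the second gives
\[
N\ge\tfrac53\theta^{19/16}\max\big\{r^2,\ \tfrac52r^{14/3}\gamma^{-2}\big\}.
\]
This implies \eqref{cm}.

\emph{Part (2).} Here they imply $\mu\ge C_3|_{\mu=0}$ and $m\ge4(\cR'/\gamma)^4$. By \eqref{lower}, the first gives $\mu\ge G/2$. The second gives \eqref{cm}, because $\cR'/\gamma\ge1$.

\emph{Part (3).} Here they imply $N\ge2(\cR'/\gamma)^2$ with $\mu=0$. Since $\cR'\ge\cR_2\ge R$, we get $N\ge R^2/(25\gamma^2)$.

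\end{document}
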